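\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{An Elementary Proof of Interior Second Order\\ H\"older Regularity for Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Li and Wang proved interior spatial $C^{2,\alpha}$ regularity of the velocity, spatial $C^{1,\alpha}$ regularity of the pressure, and $C^{\alpha,\frac\alpha2}$ regularity of the gradient of the curl for Stokes systems whose coefficients are H\"older continuous in space and only measurable in time. We give a short, self-contained proof of their theorem. Testing the system with an explicit divergence free field yields one pointwise inequality for the mollified velocity. A first use of this inequality shows that the Hessian is bounded, and a second use shows that it is H\"older continuous. No auxiliary problem is solved, and no $L_p$ theory or iteration over scales is needed.
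\end{abstract}

\section{Introduction}

This paper concerns the interior regularity of strong solutions of the Stokes system
\begin{equation}\label{S}
\left\{
\begin{array}{ll}
u_t-A(x,t)D^2u+\nabla p=f&\mbox{in }\Omega_T,\\[1mm]
\Div u=g&\mbox{in }\Omega_T.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\ge2$, $\Omega_T=\Omega\times(-T,0]$, and $AD^2u=a^{ij}D_{ij}u$, with summation over repeated indices. The measurable matrix $A=(a^{ij})$ is subject to the following condition.

\medskip\noindent
$(\mathbf H)$ There is $\lambda\in(0,1]$ such that, almost everywhere,
\[
|a^{ij}|\le\lambda^{-1}\quad\mbox{and}\quad a^{ij}\xi_i\xi_j\ge\lambda|\xi|^2\quad\mbox{for all }\xi\in\R^n.
\]
Only the symmetric part of $A$ enters \eqref{S}, so we take $A$ to be symmetric.

Global Schauder theory for Stokes systems goes back to Solonnikov (cf.\ \cite{So}). In the interior, the potential flows of Serrin \cite{Se} prevent any gain of time regularity for the velocity, and one looks for estimates in the spatial variables. For scalar parabolic equations, estimates of this kind were found by Brandt \cite{B}, and Knerr \cite{Kn} showed that the second derivatives are then also H\"older continuous in time. For \eqref{S}, interior Sobolev estimates can be found in \cite{DP}, \cite{DLW1} and \cite{DK1}.

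The interior Schauder theorem for \eqref{S} is due to R.~Dong, Li and Wang \cite[Theorem 1.1]{DLW}. They adapt Caffarelli's polynomial approximation. Their induction over scales carries five estimates and solves a Stokes problem and a Poisson problem at each step. It also relies on elliptic and parabolic $L_p$ estimates and on Campanato's theorem. H.~Dong and Kwon \cite{DK2} later developed a theory for coefficients of $L_2$-Dini mean oscillation, which gives spatial Schauder estimates as a corollary. Our aim is a direct proof of the theorem of \cite{DLW}, in the following form.

\begin{theorem}\label{main}
Let $0<\alpha<1$, and let $A$ satisfy $(H)$ and $[A]_{x,\alpha;\Omega_T}\le M_0$. Assume that \eqref{S} holds with $u\in W^{2,1}_2(\Omega_T)$, $Dp\in L_2(\Omega_T)$, $f\in C^\alpha_x(\Omega_T)$ and $g\in C^{1,\alpha}_x(\Omega_T)$. Let $\Omega'\subset\subset\Omega$ and $0<T'<T$, and put
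\[
\mathcal N=\|u\|_{L_\infty(-T,0;L_2(\Omega))}+[f]_{x,\alpha;\Omega_T}+[Dg]_{x,\alpha;\Omega_T}.
\]

(i) We have $D^2u\in C^\alpha_x(\overline{\Omega'_{T'}})$, $D\nabla\times u\in C^{\alpha,\frac\alpha2}(\overline{\Omega'_{T'}})$ and
\begin{equation}\label{m1}
\|D^2u\|_{C^\alpha_x(\overline{\Omega'_{T'}})}+\|D\nabla\times u\|_{C^{\alpha,\frac\alpha2}(\overline{\Omega'_{T'}})}\le C\mathcal N.
\end{equation}

(ii) Assume in addition that $p\in L_\infty(-T,0;L_2(\Omega))$ and $g_t\in L_\infty(-T,0;L_q(\Omega))$, where $q=\frac n{1-\alpha}$. Then $Dp\in C^\alpha_x(\overline{\Omega'_{T'}})$ and
\begin{equation}\label{m2}
\|Dp\|_{C^\alpha_x(\overline{\Omega'_{T'}})}\le C\Big(\mathcal N+\|g_t\|_{L_\infty(-T,0;L_q(\Omega))}+\|p\|_{L_\infty(-T,0;L_2(\Omega))}\Big).
\end{equation}
The constant $C$ is determined by $n$, $\lambda$, $\alpha$, $M_0$ and $\min\{\dist(\Omega',\partial\Omega),\sqrt{T-T'}\}$.
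\end{theorem}

\begin{remark}
(i) The estimates in \cite[Theorem 1.1]{DLW} have the full norms of $f$ and $g$ on the right, together with $\|D\nabla\times u\|_{L_2(\Omega_T)}$. They therefore follow from \eqref{m1} and \eqref{m2}.

(ii) The proof needs only the integrability of $u$, $Du$, $D^2u$, $u_t$ and $Dp$; see Theorem \ref{loc}.

(iii) We do not treat the variant in \cite[Theorem 3.1]{DLW}, where the H\"older conditions are imposed at one point only, or the Dini theory of \cite{DK2}.
\end{remark}

The proof runs as follows. We freeze $A$ at a point $x_0$, take the Gaussian of the frozen operator, mollify it, cut it off, and apply $\Delta-\nabla\Div$. The result is a compactly supported divergence free test field, so the pressure drops out when we test \eqref{S} with it. This bounds the derivatives of the mollified Laplacian of $u$ by an integral of $|D^2u|$ (Lemma \ref{key}). Integrating the bound in the mollification parameter gives an inequality
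\[
W\le J*W+\mbox{const},\qquad J\ge0,\quad \|J\|_{L_1}\le\tfrac12,
\]
where $W$ is $|D^2u|$ times a weight. An integrable function satisfying such an inequality is bounded. Once $D^2u$ is bounded, Lemma \ref{key} itself expresses the H\"older continuity of $D^2u$.

The individual devices are known. Freezing coefficients to obtain a weakly singular kernel is the idea of Levi's parametrix (cf.\ \cite[Chapter 1]{F}). The use of mollifications in Schauder theory is due to Trudinger \cite{T}, and Dong and S.~Kim \cite{DKim} adapted it to regularity in some of the variables. Weighting by the distance to the boundary follows Douglis and Nirenberg \cite{DN}. Separating the velocity into a parabolic part, the curl, and an elliptic part goes back to \cite{Se} and is also the basis of \cite{DLW}. Cutting off a scalar potential before applying $\Delta-\nabla\Div$ is the usual way to localize Oseen's tensor; see \cite[Section 3]{CGPS} for a recent instance. What we contribute is their combination into Lemma \ref{key} and the passage from integrable to bounded $D^2u$ in a single step. No regularity theorem is quoted below.

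Section 2 contains a criterion for H\"older continuity and the construction of the test field. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections 3 and 4.

\medskip\noindent{\bf Notations.}

$z=(x,t)$ and $\rho(z)=\max\{|x|,|t|^{1/2}\}$, so that $\rho(z+z')\le\rho(z)+\rho(z')$.

$Q_r(z)=B_r(x)\times(t-r^2,t]$, $B_r=B_r(0)$ and $Q_r=Q_r(0,0)$.

$D$ denotes spatial derivatives, $\nabla\times u=(D_ju_i-D_iu_j)$, and $w_+=\max\{w,0\}$.

$W^{2,1}_s$ is the space of $u$ with $u,Du,D^2u,u_t\in L_s$.

$[w]_{\alpha;B}$ is the usual H\"older seminorm on $B\subset\R^n$.

$[w]_{x,\alpha;Q}=\sup\frac{|w(x,t)-w(y,t)|}{|x-y|^\alpha}$ and $[w]_{\alpha,\frac\alpha2;Q}=\sup\frac{|w(x,t)-w(y,s)|}{|x-y|^\alpha+|t-s|^{\alpha/2}}$, over distinct points of $Q$.

The norms of $C^\alpha_x(Q)$ and $C^{\alpha,\frac\alpha2}(Q)$ are these seminorms plus $\|w\|_{L_\infty(Q)}$.

$C^{1,\alpha}_x(Q)$ consists of the bounded $w$ with $Dw\in C^\alpha_x(Q)$.

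\section{Preliminary}

Fix a smooth function $\theta\ge0$ on $\R$ that vanishes on $[\frac12,\infty)$, and set
\[
\varphi(x)=\theta(|x|^2),\qquad \psi(x)=\frac12\int_{|x|^2}^\infty\theta(s)\,ds.
\]
We normalize $\theta$ so that $\int\varphi=1$. Both $\varphi$ and $\psi$ are even and belong to $C_c^\infty(B_1)$. For $\chi=\varphi$ or $\psi$ write $\chi_\eps(x)=\eps^{-n}\chi(x/\eps)$, and abbreviate
\[
w^\eps=\psi_\eps*w .
\]
Convolutions with $\chi_\eps$ are always in $x$ only. We shall use the bounds
\begin{align}
|D^m(\chi_\eps*w)(x)|&\le C\eps^{\alpha-m}[w]_{\alpha;B_\eps(x)}&&(m\ge1),\label{mo1}\\
|D^m(\chi_\eps*w)(x)|&\le C\eps^{-m-n/s}\|w\|_{L_s(B_\eps(x))}&&(m\ge0,\ 1\le s<\infty).\label{mo2}
\end{align}
The first holds because $D^m\chi_\eps$ has integral zero, and the second is H\"older's inequality.

Since $\nabla\psi=-x\varphi$, we have $\partial_\eps\varphi_\eps=-\eps^{-1}(\Div(x\varphi))_\eps=\eps\Delta\psi_\eps$. This gives a smooth form of the classical mean value formula: for $v\in L_1(B_\tau(x))$,
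\begin{equation}\label{mv}
\varphi_\sigma*v(x)=\varphi_\tau*v(x)-\int_\sigma^\tau\eps\,\Delta v^\eps(x)\,d\eps\qquad(0<\sigma<\tau).
\end{equation}

The first lemma will be applied both to the velocity and to the pressure.

\begin{lemma}\label{crit}
Let $l\in\{1,2\}$, $s>0$ and $v\in L_1(B_{s+1})$. Suppose that
\[
|D^k\Delta v^\eps|\le N\eps^{\alpha+l-2-k}\quad\mbox{in }B_s\quad\mbox{for }k=l,\,l+1\mbox{ and }0<\eps\le\tfrac12 .
\]
Then $D^lv\in C^\alpha(B_s)$ and $\|D^lv\|_{C^\alpha(B_s)}\le C(n,\alpha)\big(N+\|v\|_{L_1(B_{s+1})}\big)$.
\end{lemma}

\begin{proof}
The function $V_\eps=\eps D^l\Delta v^\eps$ satisfies $|V_\eps|\le N\eps^{\alpha-1}$ and $|DV_\eps|\le N\eps^{\alpha-2}$ in $B_s$. Apply $D^l$ to \eqref{mv} with $\tau=\frac12$ and let $\sigma\to0$. The right side converges uniformly, and the left side tends to $D^lv$ in distributions. Hence
\[
D^lv=D^l(\varphi_{1/2}*v)-\int_0^{1/2}V_\eps\,d\eps\quad\mbox{in }B_s.
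\]
The first term and its gradient are bounded by $C\|v\|_{L_1(B_{s+1})}$, by \eqref{mo2}. The integral is bounded by $N/\alpha$, and for $x,y\in B_s$ with $|x-y|=h$,
\[
\int_0^{1/2}|V_\eps(x)-V_\eps(y)|\,d\eps\le2N\int_0^h\eps^{\alpha-1}d\eps+Nh\int_h^\infty\eps^{\alpha-2}d\eps=CNh^\alpha.\qedhere
\]
\end{proof}

The second lemma provides the test field.

\begin{lemma}\label{test}
Let $a(t)$ be a symmetric matrix satisfying $(H)$ on $(-r^2,0]$. Let $0<\eps\le\frac r2$, $1\le i\le n$, and let $\beta$ be a multi-index of length $k$. There is a vector field $\Phi$ on $Q_r$, smooth in $x$, Lipschitz in $t$ and zero outside $Q_{3r/4}$, with the following properties.

(i) For every $t$, $\Div\Phi=0$ and $\int_{B_r}\Phi\,dx=0$.

(ii) For every vector field $v\in L_1(B_r)$,
\[
\int_{B_r}v\cdot\Phi(\cdot,0)\,dx=(-1)^kD^\beta\big(\Delta v_i^\eps-D_i\Div v^\eps\big)(0).
\]

(iii) With $C=C(n,\lambda,k)$, almost everywhere in $Q_r$,
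\[
|\Phi|\le C(\eps+\rho)^{-n-2-k}\quad\mbox{and}\quad|\Phi_t+aD^2\Phi|\le Cr^{-n-4-k}.
\]
\end{lemma}

\begin{proof}
For $-r^2<t<0$ let
\[
S(t)=\int_t^0a(s)\,ds,\qquad\Gamma(x,t)=\frac{\exp\big(-\frac14S(t)^{-1}x\cdot x\big)}{(4\pi)^{n/2}(\det S(t))^{1/2}},\qquad G=\psi_\eps*\Gamma .
\]
The spatial Fourier transform of $G$ is $\widehat{\psi_\eps}(\xi)e^{-S(t)\xi\cdot\xi}$. So $G$ and its spatial derivatives are Lipschitz in $t$ up to $t=0$, and
\[
G_t+aD^2G=0\quad\mbox{for a.e. }t,\qquad G(\cdot,0)=\psi_\eps .
\]
The eigenvalues of $S(t)$ lie between $\lambda|t|$ and $n\lambda^{-1}|t|$. Therefore
\[
|D^m\Gamma|\le C|t|^{-\frac{n+m}2}e^{-c|x|^2/|t|}\le C\rho^{-n-m}.
\]
It follows that
\begin{equation}\label{G}
|D^mG|\le C(\eps+\rho)^{-n-m}\qquad(m\ge0).
\end{equation}
Indeed, if $\rho(z)\le2\eps$, put the derivatives on $\psi_\eps$ and use $\int\Gamma\,dx=1$. If $\rho(z)>2\eps$, put them on $\Gamma$ and use $\rho(x-y,t)\ge\frac12\rho(z)$ for $|y|<\eps$.

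Take a smooth cutoff $\zeta$ on $Q_r$, equal to $1$ in $Q_{r/2}$ and to $0$ outside $Q_{3r/4}$, with $|D^m\zeta|+r^2|D^m\zeta_t|\le C(n,m)r^{-m}$. With $e_i$ the $i$-th unit vector, define
\[
h=\zeta D^\beta G,\qquad\Phi=(\Delta h)e_i-\nabla D_ih .
\]
Then $\Div\Phi=0$, and $\Phi$ has integral zero because its components are derivatives of compactly supported functions. This is (i). Since $\eps\le\frac r2$, we have $h(\cdot,0)=D^\beta\psi_\eps$, and (ii) follows because $\psi$ is even.

The first bound in (iii) follows from \eqref{G} and Leibniz' rule, since $\eps+\rho\le2r$ in $Q_r$. For the second, $a$ does not depend on $x$, so $\Phi_t+aD^2\Phi=(\Delta E)e_i-\nabla D_iE$, where
\[
E=h_t+aD^2h=(\zeta_t+aD^2\zeta)D^\beta G+2a\nabla\zeta\cdot\nabla D^\beta G .
\]
The function $E$ vanishes in $Q_{r/2}$. In the rest of $Q_r$ we have $\rho\ge\frac r2$, and \eqref{G} gives $|D^2E|\le Cr^{-n-4-k}$.
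\end{proof}

\section{Estimates of velocity}

Theorem \ref{main} (i) will follow from a local statement by scaling.

\begin{theorem}\label{loc}
Let $0<\alpha<1$, and let $A$ satisfy $(H)$ in $Q_4$ with $[A]_{x,\alpha;Q_4}\le M_0$. Suppose that $u\in W^{2,1}_1(Q_4)$, $Dp\in L_1(Q_4)$, $f\in C^\alpha_x(Q_4)$ and $g\in C^{1,\alpha}_x(Q_4)$ satisfy \eqref{S} in $Q_4$. Put
\[
\K=\|u\|_{L_\infty(-16,0;L_1(B_4))}+[f]_{x,\alpha;Q_4}+[Dg]_{x,\alpha;Q_4}.
\]
Then, with $C=C(n,\lambda,\alpha,M_0)$,
\[
\|D^2u\|_{C^\alpha_x(Q_2)}+\|D\nabla\times u\|_{C^{\alpha,\frac\alpha2}(Q_1)}\le C\K .
\]
\end{theorem}

Until this theorem is proved, $C$ depends only on $n,\lambda,\alpha,M_0$. We use the representative of $u$ for which $t\mapsto u(\cdot,t)\in L_1(B_4)$ is absolutely continuous. Thus $\|u(\cdot,t)\|_{L_1(B_4)}\le\K$ for every $t$, and all spatial derivatives of $u^\eps$ are continuous in $(x,t)$. Since $|\{\rho<r\}|=c(n)r^{n+2}$, we have
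\begin{equation}\label{int}
\int_{\{\rho<r\}}\rho^{\alpha-n-2}dz=Cr^\alpha,\qquad\int_{\R^{n+1}}(\eps+\rho)^{\alpha-n-2-k}dz=C\eps^{\alpha-k}\quad(k=2,3).
\end{equation}

The theorem rests on the following inequality.

\begin{lemma}\label{key}
In the setting of Theorem \ref{loc}, let $Q_r(z_0)\subset Q_4$, $0<\eps\le\frac r2$ and $k\in\{2,3\}$. Then
\begin{equation}\label{k}
|D^k\Delta u^\eps(z_0)|\le C\int_{Q_r(z_0)}\frac{|D^2u(z)|\,dz}{(\eps+\rho(z-z_0))^{n+2+k-\alpha}}+C\K\big(\eps^{\alpha-k}+r^{-n-2-k}\big).
\end{equation}
\end{lemma}

\begin{proof}
Translate $z_0$ to the origin and set $a(t)=A(0,t)$. As $A$ is continuous in $x$, the matrix $a$ is measurable and satisfies $(H)$. The first equation in \eqref{S} becomes
\[
u_t-aD^2u+\nabla p-f(0,t)=F,\qquad F=f-f(0,t)+(A-a)D^2u,
\]
and $|F|\le C\rho^\alpha(\K+|D^2u|)$.

Multiply this equation by the field $\Phi$ of Lemma \ref{test}, with $|\beta|=k$, and integrate over $Q_r$. By Lemma \ref{test} (i), the terms $\nabla p$ and $f(0,t)$ contribute nothing. Integration by parts gives
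\[
\int_{B_r}u(\cdot,0)\cdot\Phi(\cdot,0)\,dx=\int_{Q_r}F\cdot\Phi\,dz+\int_{Q_r}u\cdot(\Phi_t+aD^2\Phi)\,dz .
\]
By Lemma \ref{test} (ii) and (iii), and since $\|u\|_{L_1(Q_r)}\le r^2\K$,
\[
\big|D^\beta(\Delta u_i^\eps-D_i\Div u^\eps)(0,0)\big|\le C\int_{Q_r}\frac{\K+|D^2u|}{(\eps+\rho)^{n+2+k-\alpha}}\,dz+C\K r^{-n-2-k}.
\]
By \eqref{int}, the part of the integral containing $\K$ is at most $C\K\eps^{\alpha-k}$. Finally, $\Div u=g$ and \eqref{mo1} give
\[
|D^\beta D_i\Div u^\eps(0,t)|=|D^\beta(D_ig)^\eps(0,t)|\le C\K\eps^{\alpha-k}
\]
for a.e.\ $t$. By continuity the left side obeys this bound at $t=0$ as well, and \eqref{k} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
\emph{Step 1. Boundedness of $D^2u$.}
By Lebesgue's differentiation theorem and Fubini's theorem, $\varphi_\sigma*D^2u(z_0)\to D^2u(z_0)$ as $\sigma\to0$ for a.e.\ $z_0\in Q_4$. At such a point, let $r\le1$ and $Q_r(z_0)\subset Q_4$. Then \eqref{mv} with $\tau=\frac r2$ and \eqref{mo2} give
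\[
|D^2u(z_0)|\le C\K r^{-n-2}+\int_0^{r/2}\eps\,|D^2\Delta u^\eps(z_0)|\,d\eps .
\]
Insert \eqref{k} with $k=2$ and integrate in $\eps$ first. Since $\int_0^\infty\eps(\eps+\rho)^{\alpha-n-4}d\eps=C\rho^{\alpha-n-2}$ and $r^\alpha\le r^{-n-2}$, we obtain
\begin{equation}\label{ws}
|D^2u(z_0)|\le C\int_{Q_r(z_0)}\rho(z-z_0)^{\alpha-n-2}|D^2u(z)|\,dz+C\K r^{-n-2}.
\end{equation}

Let $d=4-\rho$, and define $W=d^{\,n+2}|D^2u|$ in $Q_4$ and $W=0$ elsewhere. Then $W\in L_1(\R^{n+1})$. Choose $r=\delta d(z_0)$, with $\delta\in(0,\frac14]$ to be fixed. Then $r\le4\delta\le1$, and the triangle inequality for $\rho$ shows that $Q_r(z_0)\subset Q_4$ and $d(z_0)\le2d$ in $Q_r(z_0)$. Multiplying \eqref{ws} by $d(z_0)^{n+2}$, we find
\[
W\le J*W+\tfrac12L\quad\mbox{a.e. in }\R^{n+1},
\]
where the convolution is now in space and time, and
\[
J=C_1\rho^{\alpha-n-2}\mathbf 1_{\{\rho<4\delta\}},\qquad L=2C_1\delta^{-n-2}\K .
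\]
The constant $C_1$ does not depend on $\delta$. By \eqref{int}, we can fix $\delta=\delta(n,\lambda,\alpha,M_0)$ so that $\|J\|_{L_1}\le\frac12$.

Since $W\le(W-L)_++L$, we have $J*W\le J*(W-L)_++\frac12L$. Hence
\[
(W-L)_+\le J*(W-L)_+ .
\]
Integration gives $\|(W-L)_+\|_{L_1}\le\frac12\|(W-L)_+\|_{L_1}$. This norm is finite, so it is zero, and $W\le L$ a.e. As $d\ge1$ in $Q_3$,
\begin{equation}\label{bd}
\|D^2u\|_{L_\infty(Q_3)}\le C\K .
\end{equation}

\medskip
\emph{Step 2. H\"older continuity of $D^2u$ in $x$.}
For $z_0\in Q_2$ we have $Q_1(z_0)\subset Q_3$. So \eqref{k} with $r=1$, together with \eqref{bd} and \eqref{int}, gives
\[
|D^k\Delta u^\eps|\le C\K\eps^{\alpha-k}\quad\mbox{in }Q_2\quad\mbox{for }k=2,3\mbox{ and }0<\eps\le\tfrac12 .
\]
Lemma \ref{crit} with $l=s=2$, applied to $u(\cdot,t)$ for every $t\in(-4,0]$, yields
\begin{equation}\label{hx}
\|D^2u\|_{C^\alpha_x(Q_2)}\le C\K .
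\end{equation}

\medskip
\emph{Step 3. H\"older continuity of $D\nabla\times u$ in $t$.}
Put $P=f+AD^2u$. By \eqref{S} and \eqref{hx},
\begin{equation}\label{P}
u_t+\nabla p=P,\qquad[P]_{x,\alpha;Q_2}\le C\K .
\end{equation}
Let $w=D\nabla\times u$ and $0<\eps\le1$. Mollify \eqref{P} and apply $D\nabla\times$, which removes the pressure. By \eqref{mo1} and \eqref{hx}, we have in $Q_1$
\[
|\partial_t(\varphi_\eps*w)|=|D\nabla\times(\varphi_\eps*P)|\le C\K\eps^{\alpha-2},\qquad|w-\varphi_\eps*w|\le C\K\eps^\alpha .
\]
The first bound holds for a.e.\ $t$ and the second for every $t$. Since $\varphi_\eps*w$ is absolutely continuous in $t$, for distinct points $(x,t),(x,s)\in Q_1$ we get
\[
|w(x,t)-w(x,s)|\le C\K\big(\eps^\alpha+|t-s|\eps^{\alpha-2}\big).
\]
Take $\eps=|t-s|^{1/2}$. Together with \eqref{hx}, this gives $\|w\|_{C^{\alpha,\frac\alpha2}(Q_1)}\le C\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
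Let $R=\frac14\min\{1,\dist(\Omega',\partial\Omega),\sqrt{T-T'}\}$. For every $z_0=(x_0,t_0)\in\overline{\Omega'_{T'}}$ we have $Q_{4R}(z_0)\subset\Omega_T$. The functions
\begin{equation}\label{sc}
\big(R^{-2}u,\ R^{-1}p,\ f,\ R^{-1}g,\ A\big)(x_0+Rx,\,t_0+R^2t)
\end{equation}
satisfy the hypotheses of Theorem \ref{loc} with the same $\lambda$ and $M_0$, and with $\K\le C(n,R)\mathcal N$. Hence \eqref{m1} holds with $Q_R(z_0)$ in place of $\overline{\Omega'_{T'}}$. In particular $|D^2u|\le C\mathcal N$ on $\overline{\Omega'_{T'}}$.

Now let $z_1,z_2\in\overline{\Omega'_{T'}}$ with $t_2\le t_1$. If $\rho(z_1-z_2)<R$, both points lie in $Q_R(z_1)$, and the local estimate bounds the H\"older quotients. Otherwise they are bounded by $CR^{-\alpha}\mathcal N$. This proves \eqref{m1}.
\end{proof}

\section{Estimates of pressure}

It remains to apply Lemma \ref{crit} to $p$, one time slice at a time.

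\begin{proof}[Proof of Theorem \ref{main} (ii)]
The divergence of $u_t+\nabla p=P$ is
\begin{equation}\label{lap}
\Delta p=\Div P-g_t .
\end{equation}
This holds in distributions on $\Omega_T$, and $p$, $P$ and $g_t$ are locally integrable. So for all $t$ outside a null set it holds in distributions on $\Omega$, and the norms $\|p(\cdot,t)\|_{L_2(\Omega)}$ and $\|g_t(\cdot,t)\|_{L_q(\Omega)}$ do not exceed their essential suprema. We set $p=0$ at the exceptional times.

Rescale as in \eqref{sc}, keeping the same letters, and fix a time $t\in(-1,0]$ that is not exceptional. Since $n/q=1-\alpha$, it follows from \eqref{lap}, \eqref{P}, \eqref{mo1} and \eqref{mo2} that
\[
|D^k\Delta p^\eps|\le|D^k\Div P^\eps|+|D^k(g_t)^\eps|\le C\big(\K+\|g_t(\cdot,t)\|_{L_q(B_2)}\big)\eps^{\alpha-1-k}\quad\mbox{in }B_1
\]
for $k=1,2$ and $0<\eps\le\frac12$. Lemma \ref{crit} with $l=s=1$ gives
\[
\|Dp(\cdot,t)\|_{C^\alpha(B_1)}\le C\big(\K+\|g_t(\cdot,t)\|_{L_q(B_2)}+\|p(\cdot,t)\|_{L_1(B_2)}\big).
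\]
Scaling back, and treating near and distant pairs of points as in part (i), we obtain \eqref{m2}.
\end{proof}

\begin{remark}
It is noted in \cite{DLW} that the condition on $g_t$ may be replaced by $g_t=\Div Y$ with $Y\in C^\alpha_x(\Omega_T)$. The proof above covers this case, with $P-Y$ in place of $P$ in \eqref{lap}. The norm of $g_t$ in \eqref{m2} is then replaced by $[Y]_{x,\alpha;\Omega_T}$.
\end{remark}

\end{document}
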